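\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\title{One-loop deformed c-map spaces and quaternionic K\"ahler manifolds of negative sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine all quaternionic K\"ahler manifolds of non-positive sectional curvature in the image of the supergravity c-map and of its one-loop deformation. They are precisely those for which the underlying projective special K\"ahler manifold is locally symmetric. In that case the curvature is strictly negative as soon as the deformation parameter is positive, with an explicit upper bound. Consequently, every quaternionic K\"ahler symmetric space of non-compact type and higher rank is a smooth limit of complete quaternionic K\"ahler metrics of negative sectional curvature. Negativity of the one-loop deformation was previously known in dimension four.
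\end{abstract}

\tableofcontents

\section*{Introduction}
The subject of this paper is the sign of the sectional curvature of the quaternionic K\"ahler manifolds $(\bar N,g^c)$, $c\ge0$, associated with a \emph{projective special K\"ahler manifold} $\bar M$, see Definition \ref{CASK}. If $\bar M$ has complex dimension $n$, then locally over $\bar M$ we have $\bar N=\bar M\times\bR^{>0}\times\bR^{2n+3}$. The coordinate on the factor $\bR^{>0}$ is denoted by $\rho$. The metric $g^0$ is the \emph{supergravity c-map metric} of Ferrara and Sabharwal \cite{FS}, and $g^c$, $c>0$, is its \emph{one-loop deformation} \cite{RSV}. We use the customary normalization $\mathrm{Ric}=-2(n+3)g^c$. All these metrics arise from the HK/QK correspondence \cite{H,ACM}, as proven in \cite{ACDM}, see also \cite{MS}.

This construction is a principal source of explicit complete quaternionic K\"ahler manifolds \cite{CDS}. For $c=0$ it produces all the symmetric ones of non-compact type, except for the quaternionic hyperbolic spaces, as well as the non-symmetric homogeneous Alekseevsky spaces \cite{DV,C}. By a result of Cort\'es \cite{C}, an Alekseevsky space has non-positive curvature only if it is symmetric. This is the quaternionic counterpart of a theorem of D'Atri and Dotti Miatello \cite{DD} on bounded homogeneous domains. For the deformed metrics, Cort\'es and Saha settled the case in which $\bar M$ is a point.

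\begin{Th}[\cite{CS}]\label{CSThm}
For $n=0$ the metrics $g^c$, $c\ge0$, on $\bR^4$ are negatively curved and $\frac14$-pinched.
\end{Th}

These results leave two problems in higher dimensions:
\begin{enumerate}[(i)]
\item Determine, without any homogeneity assumption, the projective special K\"ahler manifolds for which $g^c$ has non-positive curvature.
\item Decide whether the deformed symmetric spaces are negatively curved in dimensions greater than four.
\end{enumerate}
Problem (ii) differs in an essential way from the four-dimensional case, where $g^0$ is the complex hyperbolic metric and is itself negatively curved. For $n\ge1$ the symmetric spaces have rank $2$, $3$ or $4$. The deformation keeps the Einstein constant fixed, and it has to make the curvature of all the flat planes negative at once. The following theorem solves both problems.

\begin{Th}\label{main}
Let $\bar M$ be a projective special K\"ahler manifold and let $c\ge0$. The metric $g^c$ has non-positive sectional curvature if and only if $\bar M$ is locally symmetric. In that case the sectional curvature $K$ satisfies
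\begin{equation}\label{bound}
K\le-\frac{c^2}{2(\rho+c)(\rho+2c)}.
\end{equation}
In particular, $K<0$ for all $c>0$.
\end{Th}

When $\bar M$ has rank at least two, the bound \eqref{bound} is optimal up to a factor of two at every point, see Remark \ref{sharp}. Together with the completeness results of \cite{CDS}, the theorem has the following consequence.

\begin{Th}\label{wolf}
Let $(\bar N,g^0)$ be a quaternionic K\"ahler symmetric space of non-compact type and of rank at least two. Then $g^0$ belongs to a smooth family $(g^c)_{c\ge0}$ of complete quaternionic K\"ahler metrics on $\bar N$ which have strictly negative sectional curvature for all $c>0$. For fixed $c>0$ the curvature tensor of $g^c$ tends, in suitable orthonormal frames, to that of quaternionic hyperbolic space as $\rho\to0$ and to that of $g^0$ as $\rho\to\infty$.
\end{Th}

We thus obtain explicit complete quaternionic K\"ahler manifolds of negative curvature in every dimension $4m\ge8$. By \cite{CGS} they have co-homogeneity exactly one. It also follows that the complete quaternionic K\"ahler manifolds with an end of finite volume constructed in \cite{CRT}, which are quotients of such deformations, are negatively curved. Complete deformations of quaternionic hyperbolic space itself are due to LeBrun \cite{L}. Our method gives no examples of finite total volume.

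The proofs rest on a formula for the sectional curvature of $g^c$ in terms of a cubic form $C$ and a quartic form $S$ associated with $\bar M$, see Theorem \ref{formula}. We derive it from the curvature formulas of Cort\'es, Saha and Thung \cite{CST} for the HK/QK correspondence and of Cort\'es, Gil-Garc\'ia and Saha \cite{CGS} for the rigid c-map. For $c=0$, expressions for the curvature tensor in terms of these two forms can be found in \cite{DVV} and, for cubic prepotentials, in \cite{CDJL}. If $S\neq0$, we exhibit planes of positive curvature, see Proposition \ref{positive}. The delicate case is $S=0$. We prove a sharp inequality for $C$ in Proposition \ref{cubic}, without using the classification of symmetric spaces. In the resulting curvature estimate the critical term vanishes to second order in $c/\rho$, and the quadratic form to be estimated can be indefinite, see Remark \ref{E8}. We conclude by means of a bound on the signature of a Hermitian matrix associated with a tangent plane.

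\section{Curvature formulas for the one-loop deformed c-map}
We first fix our conventions for special K\"ahler manifolds in Section \ref{SKSec} and compute the curvature of the rigid c-map in Section \ref{rigidSec}. This leads to the formula for the sectional curvature of $g^c$ in Section \ref{defSec}. Curvature tensors are written as $\Rm(X,Y,Z,W)=g(R(X,Y)Z,W)$, so that $\Rm(X,Y,Y,X)$ is the sectional curvature if $X,Y$ are orthonormal.

\subsection{The cubic and quartic forms of special K\"ahler geometry}\label{SKSec}
We adopt the sign conventions of \cite{CGS}. General background can be found in \cite{F}.

\begin{Def}\label{CASK}
A \emph{conical affine special K\"ahler manifold} consists of a pseudo-K\"ahler manifold $(M,g,J)$, with K\"ahler form $\omega=g(J\cdot,\cdot)$ and Levi-Civita connection $D$, a flat torsion-free connection $\nabla$ and a vector field $\xi$, such that
\begin{enumerate}[(i)]
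\item $\nabla\omega=0$, $d^\nabla J=0$ and $\nabla\xi=D\xi=\mathrm{Id}$,
\item $g$ is negative definite on $\cD=\mathrm{span}\{\xi,J\xi\}$ and positive definite on $\cD^\perp$,
\item $\xi$ and $J\xi$ generate a principal $\bC^*$-action.
\end{enumerate}
Put $r=\sqrt{-g(\xi,\xi)}$. The quotient $\bar M=M/\bC^*$, with the K\"ahler metric induced by $r^{-2}g|_{\cD^\perp}$, is called a \emph{projective special K\"ahler manifold}.
\end{Def}

We regard $TM$ as a complex vector bundle by means of $J$. The Hermitian form with real part $g$ which is linear in its first argument is denoted by $\langle\cdot,\cdot\rangle$. Put $\Psi=D-\nabla$ and $x\circ y=\Psi_xy$. The tensor $g(x\circ y,z)=\frac12(\nabla g)(x,y,z)$ is totally symmetric, $\Psi_x$ anti-commutes with $J$, and $\Psi_\xi=0$, see \cite[Sec.\ 2.1]{CGS}. The skew-symmetric and the symmetric part of the equation $R^\nabla=0$ are
\begin{equation}\label{RM}
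R(x,y)=-[\Psi_x,\Psi_y],\qquad (D_x\Psi)_y=(D_y\Psi)_x .
\end{equation}
Hence $g(x\circ y,z)=\re\Phi(x,y,z)$ for a complex trilinear symmetric form $\Phi$, and $D\Phi$ is a complex quadrilinear symmetric form. Differentiating $\Phi(\xi,\cdot,\cdot)=0$ gives
\begin{equation}\label{euler}
D\Phi(\xi,\cdot,\cdot,\cdot)=-\Phi,\qquad D\Phi(\xi,\xi,\cdot,\cdot)=0.
\end{equation}

At a given point of $M$ we put $e_0=\xi/r$ and choose a unitary basis $e_1,\ldots,e_n$ of $\cD^\perp$. The indices $a,b,d,f,l$ run from $1$ to $n$. We define symmetric forms $C$ and $S$ on $\bC^n$ by
\[
C_{abd}=r\,\Phi(e_a,e_b,e_d),\qquad S_{abdf}=r^2D\Phi(e_a,e_b,e_d,e_f).
\]
The flow of $\xi$ consists of holomorphic homotheties preserving $\nabla$. These components are therefore constant along the flow, if the basis is transported and rescaled accordingly. The vector $x\circ y$ lies in $\cD^\perp$ and has the components
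\begin{equation}\label{circ}
(x\circ y)_l=\frac1r\sum_{a,b}\overline{C_{abl}\,x_ay_b}.
\end{equation}
For a complex $n\times n$ matrix $A$ we put
\[
(\cC A)_{bf}=\sum_{a,d,l}\overline{C_{abl}}\,C_{dfl}\,A_{da}.
\]
The operator $\cC$ preserves the real vector space of Hermitian matrices. It is self-adjoint on this space for the scalar product $(A,B)=\tr(AB)$. From \eqref{RM} and \eqref{circ} we obtain
\begin{equation}\label{RC}
r^2R(x,y)z=-\cC(yx^*-xy^*)z,\qquad x,y,z\in\cD^\perp\cong\bC^n .
\end{equation}

The next lemma goes back to Cremmer and Van Proeyen \cite{CV}. We include a short proof.

\begin{Lem}\label{sym}
The manifold $\bar M$ is locally symmetric if and only if $S$ vanishes identically.
\end{Lem}

\begin{proof}
The projection $\{r=1\}\to\bar M$ is a pseudo-Riemannian submersion with horizontal distribution $\cD^\perp$. Thus the Levi-Civita connection of $\bar M$ is obtained by applying $D$ to horizontal lifts and projecting to $\cD^\perp$. By the formulas of Gauss and O'Neill, the curvature tensor of $\bar M$ is the sum of $R|_{\cD^\perp}$ and the parallel tensor of constant holomorphic sectional curvature $-4$. We differentiate this, recalling that $\Phi$ vanishes on $\cD$ and that $D\Phi$ is complex linear in all arguments. It follows that $\bar M$ is locally symmetric if and only if
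\begin{equation}\label{CSzero}
\sum_l\overline{C_{abl}}\;S(\cdot,\cdot,\cdot,e_l)=0\quad\text{for all } a,b.
\end{equation}
This holds if $S=0$.

Conversely, let $\bar M$ be locally symmetric and put $\mathcal N=\{z\in\cD^\perp\mid C(z,\cdot,\cdot)=0\}$. Equation \eqref{CSzero} says that $S(\cdot,\cdot,\cdot,z)=0$ for $z\perp\mathcal N$. The Ricci curvature of $\bar M$ is $-2(n+1)|z|^2+2|C(z,\cdot,\cdot)|^2$. So $\mathcal N$ is an eigendistribution of the Ricci tensor, and hence parallel. Differentiating $\Phi(z,\cdot,\cdot)=0$ for a section $z$ of $\mathcal N$, we find that $S(\cdot,\cdot,\cdot,z)=0$ for $z\in\mathcal N$ as well.
\end{proof}

\subsection{Curvature of the rigid c-map}\label{rigidSec}
The rigid c-map is a pseudo-hyper-K\"ahler structure $(g_N,I_1,I_2,I_3)$ on $N=T^*M$, see \cite[Sec.\ 2.2]{CGS}. We split $TN$ into a horizontal and a vertical part using $\nabla$, and we identify $T^*M$ with $TM$ using $g$. A tangent vector of $N$ is then a pair $X=(x,u)$ of tangent vectors of $M$. In the basis $e_0,\ldots,e_n$ it becomes a complex $(n+1)\times2$ matrix with columns $x$ and $u$. With $G=\mathrm{diag}(-1,1,\ldots,1)$ we have
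\begin{gather*}
g_N(X,Y)=\re\tr(X^*GY),\\
I_1(x,u)=(ix,-iu),\quad I_2(x,u)=(iu,ix),\quad I_3(x,u)=(-u,x).
\end{gather*}
Thus $I_kX=iX\sigma_k$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices up to order and signs.

With two such matrices $X=(x,u)$ and $Y=(y,v)$ we associate the Hermitian matrix $H$ and the symmetric matrix $P$ given by
\begin{equation}\label{HP}
\begin{aligned}
H&=i(YX^*-XY^*)=\begin{pmatrix}h_0&h^*\\h&H'\end{pmatrix},\\
P&=xv^T+vx^T-uy^T-yu^T=\begin{pmatrix}p_0&p^T\\p&P'\end{pmatrix}.
\end{aligned}
\end{equation}
Here $H'$ and $P'$ are $n\times n$ blocks. We abbreviate
\begin{gather*}
\tau=\tr H',\qquad \gamma_l=\sum_{a,b}C_{abl}P_{ab},\qquad \gamma\cdot p=\sum_l\gamma_lp_l,\\
S(P',P')=\sum_{a,b,d,f}S_{abdf}P_{ab}P_{df}.
\end{gather*}
For a matrix or tensor, $|\cdot|^2$ is the sum of the squared moduli of its entries.

\begin{Prop}\label{rigid}
The curvature of the rigid c-map metric is given by
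\[
4r^2\Rm_N(X,Y,Y,X)=2(\cC H',H')-|\gamma|^2-4\re(\gamma\cdot p)+\re S(P',P').
\]
\end{Prop}

\begin{proof}
Since $\nabla=D-\Psi$, we have
\begin{align*}
\tfrac12(\nabla^2g)(x,y,z,w)={}&\re D\Phi(x,y,z,w)+g(x\circ y,z\circ w)\\
&+g(x\circ z,y\circ w)+g(x\circ w,y\circ z).
\end{align*}
After this substitution, \cite[Thm.\ 3.3]{CGS} states the following, where superscripts indicate horizontal and vertical vectors. The components of $\Rm_N$ with an odd number of vertical arguments vanish. Those of type $(\mathrm{hhhh})$, $(\mathrm{hhvv})$ and $(\mathrm{vvvv})$, evaluated on $(x,y,z,w)$, are all equal to $-g([\Psi_x,\Psi_y]z,w)$. Finally,
\[
\Rm_N(x^{\mathrm h},y^{\mathrm v},z^{\mathrm h},w^{\mathrm v})=g(x\circ y,z\circ w)-\re D\Phi(x,y,z,w).
\]
Put $T(x,y,u,v)=g(x\circ v,y\circ u)-g(x\circ u,y\circ v)$. Expanding, we find
\begin{align*}
\Rm_N(X,Y,Y,X)={}&T(x,y,x,y)+2T(x,y,u,v)+T(u,v,u,v)\\
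&-|x\circ v-y\circ u|^2\\
&+\re\bigl(D\Phi(x,v,x,v)-2D\Phi(x,v,y,u)+D\Phi(y,u,y,u)\bigr).
\end{align*}
Write $H=H_1+H_2$ with $H_1=i(yx^*-xy^*)$ and $H_2=i(vu^*-uv^*)$. By \eqref{circ} we have $(\cC H_1',H_2')=2r^2T(x,y,u,v)$ for arbitrary $x,y,u,v$. So the first line is $(\cC H',H')/2r^2$. Again by \eqref{circ}, the second line is $-|\gamma|^2/4r^2$. The third line is $\frac14\re D\Phi(P,P)$, where the contraction extends over the indices $0,\ldots,n$. By \eqref{euler}, the terms with more than one index $0$ vanish, and $r^2D\Phi(P,P)=S(P',P')-4\,\gamma\cdot p$.
\end{proof}

\subsection{Sectional curvature of the deformed metrics}\label{defSec}
Let $Z$ be the horizontal lift of $-J\xi$ to $N$. Its quaternionic span $\bH Z$ consists of the matrices which vanish outside the row with index $0$. The two-form $\omega_{\mathrm H}=g_N(I_1\cdot,\cdot)+d\iota_Zg_N$ is given by
\[
\omega_{\mathrm H}(X,Y)=g_N(-iX,Y),
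\]
because $d\iota_Zg_N$ is the pull-back of $-2\omega$. We put $b_k=\omega_{\mathrm H}(I_k\cdot,\cdot)$ and
\[
\mathcal A(X,Y)=6\,\omega_{\mathrm H}(X,Y)^2+2\sum_{k=1}^3\bigl(b_k(X,X)b_k(Y,Y)-b_k(X,Y)^2\bigr).
\]

Fix $c\ge0$ and put $\rho=r^2-c$. The metric $g^c$ is obtained by applying the HK/QK correspondence to $\{\rho>0\}\subset N$ and $Z$, see \cite{ACDM}. We use the following pointwise description.

\begin{Th}[\cite{ACDM,MS}, {\cite[Thm.\ 3.4]{CST}}]\label{twist}
Every point $q\in\bar N$ determines an orbit of $Z$ in $N$, which lies over the same point of $\bar M$ and has the same value of $\rho$. The space $T_q\bar N$ can be identified with the tangent space of $N$ at any point of this orbit in such a way that
\[
g^c=\frac1\rho\,g_N|_{(\bH Z)^\perp}-\frac{\rho+2c}{\rho^2}\,g_N|_{\bH Z}
\]
and the curvature tensor $\Rm^c$ of $g^c$ satisfies
\begin{align}
-4\Rm^c(X,Y,Y,X)={}&2\,|X\wedge Y|_{g^c}^2+6\sum_{k=1}^3g^c(I_kX,Y)^2\nonumber\\
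&+\frac{\mathcal A(X,Y)}{\rho(\rho+2c)}-\frac4\rho\Rm_N(X,Y,Y,X).\label{CSTeq}
\end{align}
\end{Th}

Here $|X\wedge Y|^2=|X|^2|Y|^2-g^c(X,Y)^2$. In the notation of \cite{CST} we have $f_Z=\rho/2$, $f_{\mathrm H}=-(\rho+2c)/2$ and $g_{\mathrm H}=2g^c$, and \eqref{CSTeq} is the formula of that paper evaluated on $(X,Y,Y,X)$.

It is convenient to introduce
\[
t=\frac{\rho}{\rho+2c}\in(0,1],\qquad s=\frac{\rho}{\rho+c}=\frac{2t}{1+t},\qquad\Lambda=\mathrm{diag}(\sqrt t,1,\ldots,1).
\]
From now on a matrix $X$ represents the tangent vector $\sqrt\rho\,\Lambda X$ of $\bar N$. Then $g^c$ becomes the standard scalar product $\re\tr(X^*Y)$, and $g^c(I_kX,Y)$ becomes
\[
\eta_k=\im\tr(\sigma_kX^*Y).
\]

\begin{Th}\label{formula}
With this convention and the notation \eqref{HP}, we have
\[
\Rm^c(X,Y,Y,X)=-\tfrac14Q_t(X,Y),
\]
where
\begin{align*}
Q_t&=4|\eta|^2+2(1-t^2)|h|^2+(1-t)|P'|^2+(1-t^3)|p_0|^2\\
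&\quad+E_1+E_2-s\re S(P',P'),\\
E_1&=2(1+t^2)|p|^2+s|\gamma|^2+4s\sqrt t\,\re(\gamma\cdot p),\\
E_2&=(1+t)|H'|^2-2s(\cC H',H')+t(\tau-th_0)^2+(1+t^3)h_0^2 .
\end{align*}
\end{Th}

\begin{proof}
By Lemma \ref{matrices} in the appendix, the first line on the right-hand side of \eqref{CSTeq} equals
\begin{equation}\label{Q0}
Q_0=4|\eta|^2+|H|^2+|P|^2=2|X\wedge Y|^2+6|\eta|^2,
\end{equation}
where $|H|^2=|H'|^2+2|h|^2+h_0^2$ and $|P|^2=|P'|^2+2|p|^2+|p_0|^2$.

Replacing $X,Y$ by $\sqrt\rho\,\Lambda X,\sqrt\rho\,\Lambda Y$ changes $H,P$ into $\rho\Lambda H\Lambda,\rho\Lambda P\Lambda$. By the same lemma, the term involving $\mathcal A$ is therefore
\[
t\bigl(|H'|^2-2t|h|^2+t^2h_0^2+(\tau-th_0)^2-|P'|^2+2t|p|^2-t^2|p_0|^2\bigr).
\]
By Proposition \ref{rigid} and $\rho/r^2=s$, the last term of \eqref{CSTeq} is
\[
s\bigl(-2(\cC H',H')+|\gamma|^2+4\sqrt t\,\re(\gamma\cdot p)-\re S(P',P')\bigr).
\]
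The sum of the three expressions is $Q_t$.
\end{proof}

\begin{Rem}
For $n=0$ we obtain $Q_t=4|\eta|^2+(1+2t^3)h_0^2+(1-t^3)|p_0|^2$. This agrees with the eigenvalues $-2$, $-2(1+2t^3)$ and $-2(1-t^3)$ of the curvature operator computed in \cite{CS}.
\end{Rem}

\section{Classification of one-loop deformed c-map spaces of non-positive curvature}
This section contains the proofs of the main results. In Section \ref{posSec} we show that non-positive curvature forces $S=0$. The converse, together with the bound \eqref{bound}, is established in Sections \ref{cubicSec} and \ref{negSec}. In Section \ref{exSec} we specialize to the symmetric spaces.

\subsection{Planes of positive curvature}\label{posSec}

\begin{Prop}\label{positive}
Let $m\in\bar M$ be a point at which $S\ne0$. There exists $\varepsilon>0$ such that $g^c$ has a plane of positive sectional curvature at every point of $\bar N$ over $m$ with $c/\rho<\varepsilon$.
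\end{Prop}

\begin{proof}
Fix an orbit of $\xi$ in $M$ over $m$. Every orbit of $Z$ over $m$ contains a point which projects to it. So we can apply Theorem \ref{formula} with the same components of $C$ and $S$ at all points of $\bar N$ over $m$. For fixed matrices $X,Y$ the number $Q_t(X,Y)$ is then a continuous function of $t$. Since $t\to1$ as $c/\rho\to0$, it suffices to find $X,Y$ with $Q_1(X,Y)<0$. We have
\begin{align*}
Q_1={}&4|\eta|^2+2|H'|^2-2(\cC H',H')+(\tau-h_0)^2+2h_0^2\\
&+|\gamma+2\bar p|^2-\re S(P',P').
\end{align*}
As $S$ is symmetric and non-zero, there is a unit vector $z\in\bC^n$ with $S(z,z,z,z)\ne0$. Multiplying $z$ by a phase, we arrange that $S(z,z,z,z)>0$. Define $w\in\bC^n$ by $w_l=\overline{C(z,z,e_l)}$ and put, for $L>0$,
\[
X=(z,\,Le_0),\qquad Y=\bigl(L^{-1}(e_0+w),\,z\bigr).
\]
From \eqref{HP} we read off
\[
P'=2zz^T,\quad p=-w,\quad \gamma=2\bar w,\quad h_0=0,\quad H'=\frac iL(wz^*-zw^*).
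\]
In particular, $\gamma+2\bar p=0$. The matrix
\[
X^*Y=\begin{pmatrix}L^{-1}z^*w&1\\1&0\end{pmatrix}
\]
is Hermitian up to $O(L^{-1})$, so that $\eta=O(L^{-1})$. It follows that
\[
Q_1(X,Y)=-4S(z,z,z,z)+O(L^{-2}),
\]
which is negative for large $L$.
\end{proof}

\subsection{An inequality for the cubic form in the locally symmetric case}\label{cubicSec}
On the space of Hermitian $n\times n$ matrices we consider the self-adjoint operator
\[
\cL A=A+\tfrac13(\tr A)\mathbf 1-\cC A .
\]

\begin{Prop}\label{cubic}
If $\bar M$ is locally symmetric, then $\cL$ is positive semi-definite. Equivalently, $(\cC A,A)\le|A|^2+\frac13(\tr A)^2$ for all Hermitian matrices $A$.
\end{Prop}

\begin{proof}
We first show that $\cL$ takes values in the space
\[
\mathfrak k=\{B=B^*\mid C(Bz,z,z)=0\text{ for all }z\in\bC^n\}.
\]
Consider the complex linear one-form $\theta=-r^{-2}\langle\cdot,\xi\rangle$ on $M$. It vanishes on $\cD^\perp$ and satisfies $\theta(\xi)=1$. By Lemma \ref{sym} and \eqref{euler},
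\[
D\Phi(y,z,z,z)=-\theta(y)\Phi(z,z,z)-3\theta(z)\Phi(y,z,z)
\]
for all tangent vectors $y,z$ at all points of $M$. We differentiate this identity and evaluate on $x,y,z\in\cD^\perp$. Since $(D_x\theta)(y)=-r^{-2}\langle y,x\rangle$, the result is
\[
r^2(D^2_{x,y}\Phi)(z,z,z)=\langle y,x\rangle\Phi(z,z,z)+3\langle z,x\rangle\Phi(y,z,z).
\]
Now we skew-symmetrize in $x$ and $y$. By the Ricci identity, the left-hand side becomes $-3r^2\Phi(R(x,y)z,z,z)$. Using \eqref{RC} and writing $A=i(yx^*-xy^*)$, we obtain
\[
3\Phi((\cC A)z,z,z)=(\tr A)\Phi(z,z,z)+3\Phi(Az,z,z).
\]
This means that $\cL A\in\mathfrak k$. The matrices $A$ of this form span the Hermitian matrices, which proves the claim.

Let $B\in\mathfrak k$. Polarization gives
\[
C(B\cdot,\cdot,\cdot)+C(\cdot,B\cdot,\cdot)+C(\cdot,\cdot,B\cdot)=0.
\]
Taking the Hermitian product with the tensor $C(B\cdot,\cdot,\cdot)$, we find
\[
|C(B\cdot,\cdot,\cdot)|^2+2(\cC B,B)=0.
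\]
Hence $(\cC B,B)\le0$, and so $(\cL B,B)\ge0$. An eigenvector of $\cL$ with non-zero eigenvalue lies in the image of $\cL$ and therefore in $\mathfrak k$. We conclude that $\cL$ has no negative eigenvalue.
\end{proof}

\subsection{The upper curvature bound}\label{negSec}
We compare $Q_t$ with the expression $Q_0$ in \eqref{Q0}. Note that $-\frac14Q_0$ gives the sectional curvature of quaternionic hyperbolic space, normalized such that its minimum is $-2$. Put
\[
\alpha=1+t-2s=\frac{(1-t)^2}{1+t}=\frac{2c^2}{(\rho+c)(\rho+2c)}.
\]

\begin{Prop}\label{negative}
If $\bar M$ is locally symmetric, then $Q_t(X,Y)\ge\frac\alpha2\,Q_0(X,Y)$ for all $X,Y$ and all $t\in(0,1]$.
\end{Prop}

\begin{proof}
By Lemma \ref{sym} we have $S=0$. Since $0\le\alpha\le1-t$, each of the first four terms of $Q_t$ is at least $\alpha$ times the corresponding term of $Q_0$. It remains to prove that
\begin{equation}\label{todo}
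E_1\ge\alpha|p|^2,\qquad E_2\ge\frac\alpha2\bigl(|H'|^2+h_0^2\bigr).
\end{equation}

The first inequality follows by completing the square:
\begin{align*}
E_1&=s\,|\gamma+2\sqrt t\,\bar p|^2+2(1+t^2-2st)|p|^2\\
&\ge2(1-t)\frac{1+2t-t^2}{1+t}\,|p|^2\ge2(1-t)|p|^2 .
\end{align*}

For the second inequality we put $\beta=t^2/(1+2t^3)$. Then
\[
t(\tau-th_0)^2+(1+t^3)h_0^2=(1+2t^3)(h_0-\beta\tau)^2+\frac{t(1+t^3)}{1+2t^3}\,\tau^2,
\]
and by the definition of $\cL$,
\[
(1+t)|H'|^2-2s(\cC H',H')=2s(\cL H',H')+\alpha|H'|^2-\frac{4t}{3(1+t)}\,\tau^2 .
\]
The two multiples of $\tau^2$ are combined by means of the factorization
\[
3(1+t)(1+t^3)-4(1+2t^3)=(1-t)^2(3t^2+t-1).
\]
This yields the identity
\begin{equation}\label{E2}
E_2=2s(\cL H',H')+\alpha\bigl(|H'|^2+\kappa\tau^2\bigr)+(1+2t^3)(h_0-\beta\tau)^2,
\end{equation}
where
\[
\kappa=\frac{t(3t^2+t-1)}{3(1+2t^3)}.
\]
We have $\kappa\ge-\frac1{12}$, because $t(3t^2+t-1)\ge t^2-t\ge-\frac14$. We also have $0\le\beta\le\frac13$, because $1+2t^3\ge3t^2$.

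At this point we use that $H'$ comes from a pair of tangent vectors. Let $x',u'\in\bC^n$ be the $\cD^\perp$-components of the columns of $X$. By \eqref{HP}, the Hermitian form defined by $H'$ vanishes on $\{x',u'\}^\perp$, a subspace of complex codimension at most two. Thus $H'$ has at most two positive and at most two negative eigenvalues. By the Cauchy--Schwarz inequality,
\begin{equation}\label{rank}
\tau^2\le2|H'|^2 .
\end{equation}
Together with Proposition \ref{cubic} and \eqref{E2}, this gives
\[
E_2\ge\tfrac56\,\alpha|H'|^2+(h_0-\beta\tau)^2 .
\]
On the other hand,
\[
|H'|^2+h_0^2\le|H'|^2+2\beta^2\tau^2+2(h_0-\beta\tau)^2\le\tfrac{13}{9}|H'|^2+2(h_0-\beta\tau)^2 .
\]
Since $\frac{13}{18}<\frac56$ and $\alpha\le1$, the second inequality in \eqref{todo} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\bar M$ is not locally symmetric, then by Lemma \ref{sym} there is a point at which $S\neq0$. The function $\rho$ takes all positive values on the fibre of $\bar N$ over this point. By Proposition \ref{positive}, each of the metrics $g^c$, $c\ge0$, has a plane of positive curvature.

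If $\bar M$ is locally symmetric and $X,Y$ are orthonormal, then $Q_0(X,Y)\ge2$ by \eqref{Q0}. Theorem \ref{formula} and Proposition \ref{negative} give $K=-\frac14Q_t\le-\frac\alpha4$, which is \eqref{bound}.
\end{proof}

\begin{Rem}\label{sharp}
Let $\bar M$ be locally symmetric, let $x,y\in\bC^n$ be orthonormal over $\bR$, and take $X=(x,0)$, $Y=(y,0)$. Then $P$, $h$ and $h_0$ vanish, and $4|\eta|^2=\tau^2$. By \eqref{RC} and the description of the curvature of $\bar M$ in the proof of Lemma \ref{sym}, the corresponding plane in $\bar M$ has curvature
\[
-\tfrac12\bigl(|H'|^2+\tau^2-(\cC H',H')\bigr)=-\tfrac12(\cL H',H')-\tfrac13\tau^2 .
\]
If $\bar M$ has rank at least two, we can choose this plane to be flat. Then $\tau=0$, $\cL H'=0$ and $|H'|^2=2$, so that $Q_t=2\alpha$ by \eqref{E2}. The curvature of $g^c$ on the plane spanned by $X$ and $Y$ is thus exactly twice the right-hand side of \eqref{bound}.
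\end{Rem}

\subsection{Example: Negatively curved deformations of the symmetric spaces}\label{exSec}
The quaternionic K\"ahler symmetric spaces of non-compact type and rank at least two are the c-map images of the following Hermitian symmetric spaces, see \cite{CV,DV,C}. Each space is specified by a transitive semisimple group.
\[
\begin{array}{c|c|c}
n&\bar M&(\bar N,g^0)\\\hline
n\ge1&\mathrm{SU}(n,1)&\mathrm{SU}(n+1,2)\\
n\ge2&\mathrm{SL}(2,\bR)\times\mathrm{SO}_0(n-1,2)&\mathrm{SO}_0(n+1,4)\\
1&\mathrm{SL}(2,\bR)&\mathrm G_{2(2)}\\
6&\mathrm{Sp}(6,\bR)&\mathrm F_{4(4)}\\
9&\mathrm{SU}(3,3)&\mathrm E_{6(2)}\\
15&\mathrm{SO}^*(12)&\mathrm E_{7(-5)}\\
27&\mathrm E_{7(-25)}&\mathrm E_{8(-24)}
\end{array}
\]
In the first row $\bar M$ is complex hyperbolic space, with a quadratic prepotential and $C=0$. In the other rows it is a tube domain with a cubic prepotential.

\begin{proof}[Proof of Theorem \ref{wolf}]
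In each case $\bar M$ is defined by a single prepotential. The metrics $g^c$ are therefore defined on the fixed manifold $\bar N=\bar M\times\bR^{>0}\times\bR^{2n+3}\cong\bR^{4n+4}$, and they depend smoothly on $c\ge0$, see \cite{ACDM}. By \cite[Thms.\ 13 and 27]{CDS}, they are complete if $\bar M$ has regular boundary behaviour, as complex hyperbolic space does, or if $\bar M$ is complete with a cubic prepotential. This covers all rows of the table. By Theorem \ref{main}, the curvature is negative for $c>0$.

Finally, $S=0$ and $|C|$ is constant on $\bar M$. For fixed $c>0$ we have $t\to0$ as $\rho\to0$ and $t\to1$ as $\rho\to\infty$, so $Q_t$ converges to $Q_0$ and $Q_1$, respectively. As a curvature tensor is determined by its values on the arguments $(X,Y,Y,X)$, the last assertion follows from Theorem \ref{formula}.
\end{proof}

\begin{Rem}\label{E8}
A restriction such as \eqref{rank} is needed in the proof of Proposition \ref{negative}. Consider the last row of the table. Since $\bar M$ is Einstein, $\cL\mathbf 1$ is a multiple of $\mathbf 1$. It lies in $\mathfrak k$ and $C\neq0$, so $\cL\mathbf 1=0$. For $t=\frac14$ we have $\kappa=-\frac1{22}$. Inserting $H'=\mathbf 1$ and $h_0=\beta\tau$ into \eqref{E2} gives $27\alpha(1-\frac{27}{22})<0$. So $E_2$ is indefinite as a quadratic form on all Hermitian matrices.
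\end{Rem}

\appendix
\section{Two matrix identities}
We prove the identities used in Theorem \ref{formula}.

\begin{Lem}\label{matrices}
Let $X,Y$ be complex $(n+1)\times2$ matrices and let $H,P$ be given by \eqref{HP}. Then
\begin{align}
\mathcal A(X,Y)&=\tr(GHGH)+(\tr GH)^2-\tr(GPG\bar P),\label{A1}\\
|H|^2+|P|^2&=2|X\wedge Y|^2+2|\eta|^2.\label{A2}
\end{align}
In \eqref{A1} the matrices are regarded as tangent vectors of $N$, as in Section \ref{rigidSec}. In \eqref{A2} the norm refers to the standard scalar product.
\end{Lem}

\begin{proof}
Consider the $2\times2$ matrices $U=X^*GX$, $V=Y^*GY$ and $W=X^*GY$. Multiplying out \eqref{HP}, we obtain
\begin{align*}
\tr GH&=-2\im\tr W,\\
\tr(GHGH)&=2\tr(UV)-2\re\tr(W^2),\\
\tr(GPG\bar P)&=2\bigl(\tr U\tr V-\tr(UV)\bigr)+2\bigl(|W|^2-|\tr W|^2\bigr).
\end{align*}
The Pauli matrices satisfy $\sum_k\tr(\sigma_kA)\tr(\sigma_kB)=2\tr(AB)-\tr A\tr B$ for all complex $2\times2$ matrices $A,B$. Therefore
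\begin{align*}
\sum_k\tr(\sigma_kU)\tr(\sigma_kV)&=2\tr(UV)-\tr U\tr V,\\
\sum_k\bigl(\re\tr(\sigma_kW)\bigr)^2&=|W|^2+\re\tr(W^2)-(\re\tr W)^2,\\
\sum_k\bigl(\im\tr(\sigma_kW)\bigr)^2&=|W|^2-\re\tr(W^2)-(\im\tr W)^2 .
\end{align*}
We have $\omega_{\mathrm H}(X,Y)=-\im\tr W$ and $b_k(X,Y)=\re\tr(\sigma_kW)$. Hence both sides of \eqref{A1} are equal to
\begin{multline*}
4\tr(UV)-2\tr U\tr V-2|W|^2-2\re\tr(W^2)\\
+2(\re\tr W)^2+6(\im\tr W)^2 .
\end{multline*}
The six displayed identities remain valid if $G$ is replaced by the identity matrix. In that case they give
\[
|H|^2+|P|^2=2\bigl(\tr U\tr V-(\re\tr W)^2\bigr)+2\sum_k\bigl(\im\tr(\sigma_kW)\bigr)^2,
\]
which is \eqref{A2}.
\end{proof}

\end{document}
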